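\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\rk}{rk}

\title[Asymptotically optimal entropy quotients]{Asymptotically optimal entropy quotients over \(\mathbb F_2\) and \(\mathbb Q\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
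\begin{abstract}
Let \(X,X'\) be independent copies of a random vector in \(\F_2^m\). We show that some subspace \(G\) of dimension at most \((2/\e+o(1))\,\varepsilon4^{1/\varepsilon}H(X)\) satisfies \(H(q_GX)\le(1+\varepsilon)(H(q_GX+q_GX')-H(q_GX))\), where \(q_G\) is the quotient map and \(o(1)\) tends to zero with \(\varepsilon\), uniformly in \(m\) and \(X\). A single biased bit shows that the constant \(2/\e\) is best possible. The previous coefficient, due to Park, was \(2^{320(1+\varepsilon)/\varepsilon}\). Our theorem also holds, with the same optimal constant, in \(\mathbb Q^m\), and it determines asymptotically the best coefficient in the almost-additivity theorem of Cohen and Zakharov. The order of growth comes from showing that convolution at least doubles the entropy defect of a sparse family, up to a summable error. The constant comes from a logarithmic Sobolev estimate for families whose sums have the entropies of a Poisson process.
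\end{abstract}
\maketitle

\section{Introduction}

Throughout, random variables take finitely many values, \(\log\) means \(\log_2\), entropy is measured in bits, and \(\e\) is the base of the natural logarithm. If \(X\) takes values in an abelian group and \(X'\) is an independent copy, the entropy increment and the entropy defect of \(X\) are
\[
D(X)=H(X+X')-H(X),\qquad E(X)=2H(X)-H(X+X').
\]
The quotient map by a subgroup \(G\) is denoted by \(q_G\). We determine asymptotically how many dimensions must be removed, per bit of entropy, to make the defect a small fraction of the entropy that remains.

\begin{theorem}[Optimal entropy quotient]\label{thm:main}
There is a function \(C:(0,\infty)\to(0,\infty)\) with
\begin{equation}\label{eq:C}
C(\varepsilon)=\Bigl(\frac2\e+o(1)\Bigr)\,\varepsilon\,4^{1/\varepsilon}\qquad(\varepsilon\downarrow0)
\end{equation}
and the following property. For every \(\varepsilon>0\) and every law \(X\) on \(\F_2^m\) or on \(\mathbb Q^m\), some subspace \(G\) satisfies \(\dim G\le C(\varepsilon)H(X)\) and
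\begin{equation}\label{eq:main}
H(q_GX)\le(1+\varepsilon)D(q_GX)\le(1+\varepsilon)D(X).
\end{equation}
Over either field, \(2/\e\) cannot be replaced by a smaller constant, even if only \(H(q_GX)\le(1+\varepsilon)D(X)\) is required.
\end{theorem}

The proof also gives \(C(\varepsilon)=O\bigl(\frac{\varepsilon}{1+\varepsilon}4^{1/\varepsilon}\bigr)\) on the whole range \(\varepsilon>0\), with a large absolute implied constant.

\subsection{Context and earlier bounds}

The entropic form of Marton's conjecture, proved by Gowers, Green, Manners, and Tao \cite{GGMT}, gives a subspace of \(\F_2^m\) of dimension \(O(H(X))\) with \(H(q_GX)\le12D(X)\). Abbe, Sandon, Shashkov, and Viazovska \cite[Conjecture 7.1]{ASSV} proposed replacing \(12\) by \(1+\varepsilon\) at a cost exponential in \(1/\varepsilon\). Cohen and Zakharov \cite{CZ} proved a two-input theorem with additive error \(\alpha\) and coefficient \(\alpha^{-O(1/\alpha)}\), and observed that Bernoulli laws force exponential growth.

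The closest earlier work is that of Park \cite{Park}, who proved \eqref{eq:main} over \(\F_2\) with coefficient \(2^{320(1+\varepsilon)/\varepsilon}\). Park also showed that every valid coefficient is at least \(2^{(2-o(1))/\varepsilon}\), and asked for the correct constant in the exponent \cite[Section 10]{Park}. By Theorem~\ref{thm:main} the answer is two, and the factor in front of the exponential is determined as well.

\subsection{Sparse laws and the structure of the proof}

Following \cite{Park}, call a law \(Z\) on a binary vector space \(\lambda\)-sparse if \(H(Z\mid q_WZ)\le\lambda\dim W\) for all subspaces \(W\). Park proved that such a law has \(E(Z)\le320H(Z)/\log(1/\lambda)\). We obtain the sharp form of this estimate.

\begin{theorem}[Sharp sparse-law rigidity]\label{thm:rigid}
As \(\lambda\downarrow0\), the supremum of \(E(Z)/H(Z)\) over all \(\lambda\)-sparse laws of positive entropy is
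\[
\frac{2}{\log(1/\lambda)+\log\log(1/\lambda)+\log\e+o(1)}.
\]
\end{theorem}

The proof has three parts. First, convolving a \(\lambda\)-sparse law with itself multiplies its defect by at least \(2-O(\sqrt\lambda)\) (Section~\ref{sec:growth}). To see this we apply the Cohen--Zakharov theorem, with a fixed error tolerance, to the entropy left over by the Marton theorem. Consequently \(2H/E\) drops by almost one or more at each doubling.

Second, we pass to a family all of whose nonzero quotients have large relative defect, and follow the least entropy per dimension of its convolution powers (Section~\ref{sec:hered}). This gives the order \(\varepsilon4^{1/\varepsilon}\). It loses a constant factor, because the last few convolution powers are no longer sparse.

Third, we stop the iteration before those last steps. At some much earlier scale the entropies of sums must agree asymptotically with those of a Poisson process. This is enough to prove a logarithmic Sobolev estimate without any choice of coordinates (Section~\ref{sec:poisson}). Applied at the stopping scale, it gives the constant (Section~\ref{sec:constant}).

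Weighted families, averaged sparsity, and the variational quotient are taken from \cite{Park}. Lemmas~\ref{lem:post} and~\ref{lem:ltg} are also from \cite{Park}, where they are developed from the endgame of \cite{GGMT} and the local-to-global argument of \cite{CZ}. We include their proofs. The three results used without proof are stated in Section~\ref{sec:inputs}.

\subsection{Consequences}

For two inputs, Corollary~\ref{cor:two} shows that the best coefficient in the Cohen--Zakharov theorem is \((1+o(1))\alpha2^{1/\alpha}/(2\e)\); the bound in \cite[Corollary 9.2]{Park} is \(\frac122^{320/\alpha}\). Corollary~\ref{cor:sets} shows that sets of moderate doubling concentrate on affine subspaces of logarithmic dimension, now over \(\mathbb Q\) as well as \(\F_2\). Our passage to characteristic zero uses reduction modulo two, as does the treatment of the weak polynomial Freiman--Ruzsa conjecture by Green, Manners, and Tao \cite{GMT}. In the present setting the reduction costs nothing in the coefficient.

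\section{Entropy tools and weighted families}\label{sec:tools}

\subsection{Families and fibers}

A family \(\cP=(P_i)\) is a finite collection of laws on one abelian group, with a probability distribution on the indices. A sample from \(\cP\) is obtained by drawing \(i\) and then a point with law \(P_i\). \emph{Distinct samples are independent, including their indices, and every entropy is conditioned on the indices of all samples involved.} Thus \(H(\cP)=\Ex_iH(P_i)\). A single law is a family with one index.

If \(A,B\) are samples from \(\cP,\cQ\), then \(\cP*\cQ\) is the family of laws of \(A+B\), and \(\cP^k\) is the \(k\)-fold convolution. Put
\[
s(\cP,\cQ)=H(\cP)+H(\cQ)-H(\cP*\cQ)=H(A\mid A+B),\qquad E(\cP)=s(\cP,\cP).
\]
Then \(0\le s(\cP,\cQ)\le\min\{H(\cP),H(\cQ)\}\). The data processing inequality \(I(B;Z+A+B)\le I(B;Z+B)\) reads
\begin{equation}\label{eq:KV}
H(Z+A+B)+H(Z)\le H(Z+A)+H(Z+B).
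\end{equation}
In particular, \(H(\cP^k)\) is concave in \(k\ge0\).

For a subgroup \(W\), the fiber family \(\cP|_W\) consists of the laws of \(A\) given its index and \(q_WA\), each translated into \(W\). Write
\[
F_\cP(W)=H(\cP|_W)=H(\cP)-H(q_W\cP).
\]

\begin{lemma}[Fibring]
In any abelian group,
\begin{gather}
F_{\cP*\cQ}(W)\ge H(\cP|_W*\cQ|_W)\ge F_\cP(W),\label{eq:fibsum}\\
s(\cP,\cQ)\le s(\cP|_W,\cQ|_W)+s(q_W\cP,q_W\cQ)\le F_\cP(W)+H(q_W\cQ).\label{eq:fib}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality in \eqref{eq:fibsum} is \(H(A+B\mid q_W(A+B))\ge H(A+B\mid q_WA,q_WB)\). By the chain rule it is equivalent to the first inequality in \eqref{eq:fib}. The other two follow from the upper bound on \(s\).
\end{proof}

From now on the ambient group is a finite binary vector space unless we say otherwise. For \(\lambda>0\), a family is \(\lambda\)-sparse if \(F_\cP(W)\le\lambda\dim W\) for all subspaces \(W\). Further conditioning can only decrease \(F_\cP\), so it preserves sparsity. By \eqref{eq:fibsum}, if \(\cP*\cQ\) is \(\lambda\)-sparse then so is \(\cP\).

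\subsection{Multiple interaction and posterior families}

For samples \(A_1,\dots,A_r\) and an independent uniform vector \(U\), define
\[
s(A_1,\dots,A_r)=H(A_1\mid A_1+A_2,\dots,A_1+A_r)=H(U\mid U+A_1,\dots,U+A_r).
\]
The two expressions agree because \(U+A_1\) is independent of \((A_1,\dots,A_r)\). The second shows that \(s\) is symmetric, and that it does not decrease when an independent summand is added to an argument. We use families and their samples interchangeably as arguments.

The posterior family \(\Post(A,B)\) consists of the laws of \(A\) given \(A+B\) and both indices. Its entropy is \(s(A,B)\), and it is \(\lambda\)-sparse if \(A\) is. From the definitions,
\begin{equation}\label{eq:post}
s(Z,\Post(A,B))=s(Z,A,B),\qquad s(\Post(A,B),\Post(A',B'))=s(A,B,A',B').
\end{equation}

\begin{lemma}[Four-sample identity]
With \(S=A+A'+B+B'\),
\begin{equation}\label{eq:four}
s(A+A',B+B')=s(A,B)+s(A',B')-s(A,B,A',B')+I(A+A';A+B\mid S).
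\end{equation}
\end{lemma}

\begin{proof}
The left side is \(H(A+A'\mid S)\). Subtracting the mutual information leaves \(H(A+A'\mid A+B,A'+B')\), the entropy of \(\Post(A,B)*\Post(A',B')\). Now use \eqref{eq:post}.
\end{proof}

When all four samples come from \(\cP\), denote the mutual information in \eqref{eq:four} by \(J(\cP)\), and set \(g(\cP)=s(\cP,\cP,\cP,\cP)=E(\Post(\cP,\cP))\). Then
\begin{equation}\label{eq:J}
E(\cP^2)=2E(\cP)-g(\cP)+J(\cP).
\end{equation}

\subsection{External inputs}\label{sec:inputs}

Write \(\mathsf d(P,Q)=H(P*Q)-\frac12H(P)-\frac12H(Q)\). We use the following results on binary vector spaces.

\smallskip
\emph{The entropic Marton theorem} \cite[Theorem 1.8]{GGMT}. For every law \(P\) there is a subspace \(V\) whose uniform law \(U_V\) satisfies \(\mathsf d(P,U_V)\le6D(P)\). This distance equals \(H(q_VP)+\frac12(\dim V-H(P))\) and is at least \(\frac12|\dim V-H(P)|\). Hence
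\begin{equation}\label{eq:PFR}
H(q_VP)\le12D(P),\qquad \dim V\le H(P)+12D(P)\le13H(P).
\end{equation}

\emph{The entropic Balog--Szemer\'edi--Gowers inequality} \cite[Lemma A.2]{GGMT}. For possibly dependent \(X,Y\) with sum \(Z\),
\begin{equation}\label{eq:BSG}
\Ex_z\,\mathsf d\bigl((X\mid Z=z),(Y\mid Z=z)\bigr)\le3I(X;Y)+2H(Z)-H(X)-H(Y).
\end{equation}

\emph{The Cohen--Zakharov theorem} \cite[Theorem 1.2]{CZ}. For every \(\alpha>0\) there is \(L(\alpha)<\infty\) such that any two laws \(P,Q\) admit a subspace \(W\) with
\begin{equation}\label{eq:CZ}
\dim W\le L(\alpha)(H(P)+H(Q)),\qquad s(q_WP,q_WQ)\le\alpha(H(P)+H(Q)).
\end{equation}
We need no bound on the size of \(L(\alpha)\).

\begin{lemma}[Posterior subspaces]\label{lem:post}
Write \(\Post(\cP,\cP)=(Q_u)\). There are subspaces \(V(u,v)\) such that, for independent indices \(u,v\),
\begin{gather*}
\Ex H\bigl(q_{V(u,v)}(Q_u*Q_v)\bigr)\le36J(\cP),\\
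\Ex\dim V(u,v)\le\min\{2E(\cP)+36J(\cP),\,26E(\cP)\}.
\end{gather*}
\end{lemma}

\begin{proof}
Take four samples \(A,A',B,B'\) from \(\cP\) with sum \(S\). Apply \eqref{eq:BSG} to \(X=A+A'\), \(Y=A'+B\), \(Z=A+B\), conditionally on \(S\) and the indices, and average. By exchangeability of the samples the right side becomes \(3J(\cP)\). Given also \(Z\), the variable \(Y\) is a translate of \(X\), and \(X\) has law \(Q_u*Q_v\), where \(u\) and \(v\) are the posterior indices of \((A,B)\) and \((A',B')\). Thus \(\Ex D(Q_u*Q_v)\le3J(\cP)\). Since \(\Ex H(Q_u*Q_v)\le2E(\cP)\), the lemma follows from \eqref{eq:PFR}.
\end{proof}

\section{Growth of the defect under convolution}\label{sec:growth}

\subsection{One doubling}

\begin{lemma}[Local-to-global estimate]\label{lem:ltg}
Let \(\cQ=(Q_u)\) be \(\lambda\)-sparse, let \(W(u,v)\) be any subspaces, and put \(b=\Ex\dim W(u,v)\), with \(u,v\) independent. Then
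\[
E(\cQ)\le\Ex\,s(q_{W(u,v)}Q_u,q_{W(u,v)}Q_v)+\sqrt\lambda\,(H(\cQ)+b).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fib} it suffices to bound \(x=\Ex\,s(Q_u|_{W(u,v)},Q_v|_{W(u,v)})\) by the last term. For any subspaces \(S,W\), apply \eqref{eq:fib} to the fiber families along \(W\) and the subspace \(S\cap W\):
\begin{align*}
s(Q_u|_W,Q_v|_W)&\le F_{Q_v}(S\cap W)+H(q_{S\cap W}Q_u)-H(q_WQ_u)\\
&\le F_{Q_v}(S)+H(q_SQ_u)-H(q_{S+W}Q_u).
\end{align*}
The second line uses \(H(q_{S\cap W}A\mid q_WA)=H(q_SA\mid q_WA)\le H(q_SA\mid q_{S+W}A)\).

Draw independent indices \(u,v_1,v_2,\dots\) and let \(S_k=\sum_{j\le k}W(u,v_j)\). Take \(v=v_{k+1}\), \(W=W(u,v)\), and \(S=S_k\). As \(v\) is independent of \(S_k\), sparsity gives
\[
x\le\lambda kb+\Ex H(q_{S_k}Q_u)-\Ex H(q_{S_{k+1}}Q_u).
\]
Averaging over \(0\le k<N\) yields \(x\le\lambda b(N-1)/2+H(\cQ)/N\). Choose \(N=\lceil\lambda^{-1/2}\rceil\).
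\end{proof}

In \cite[Lemma 7.1]{Park}, \(g\) is bounded by \(36J\) plus a small error. In view of \eqref{eq:J}, what we need is a coefficient of at most one in place of \(36\). In fact the coefficient can be made arbitrarily small.

\begin{proposition}[Defect doubling]\label{prop:double}
For every \(R\ge0\) there is \(C_R>0\) such that every \(\lambda\)-sparse family satisfies
\[
E(\cP^2)\ge2(1-C_R\sqrt\lambda)E(\cP)+4Rg(\cP).
\]
\end{proposition}

\begin{proof}
Let \(\alpha=1/(72(4R+1))\), and take \(Q_u\) and \(V(u,v)\) from Lemma~\ref{lem:post}. The images of \(Q_u\) and \(Q_v\) modulo \(V(u,v)\) each have entropy at most \(H(q_{V(u,v)}(Q_u*Q_v))\). Apply \eqref{eq:CZ} to these two images, and let \(W(u,v)\supseteq V(u,v)\) be the preimage of the resulting subspace. Then
\[
\Ex\,s(q_{W(u,v)}Q_u,q_{W(u,v)}Q_v)\le72\alpha J(\cP),\qquad
\Ex\dim W(u,v)\le(26+2L(\alpha))E(\cP).
\]
The posterior family is \(\lambda\)-sparse, with entropy \(E(\cP)\) and defect \(g(\cP)\). So Lemma~\ref{lem:ltg} gives
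\[
g(\cP)\le\frac{J(\cP)}{4R+1}+(27+2L(\alpha))\sqrt\lambda\,E(\cP).
\]
Substitute the resulting lower bound for \(J(\cP)\) into \eqref{eq:J}.
\end{proof}

\begin{lemma}[Sparsity of a square root]\label{lem:root}
There is \(\lambda_0>0\) such that, if \(\lambda\le\lambda_0\) and \(\cP^2\) is \(\lambda\)-sparse, then \(\cP\) is \(\frac23\lambda\)-sparse.
\end{lemma}

\begin{proof}
Let \(\cF\) be any \(\lambda\)-sparse family. Apply \eqref{eq:CZ} with \(\alpha=1/8\) to each pair of its components. For small \(\lambda_0\), Lemma~\ref{lem:ltg} gives
\[
E(\cF)\le\Bigl(\tfrac14+\sqrt\lambda\,(1+2L(\tfrac18))\Bigr)H(\cF)\le\tfrac12H(\cF).
\]
This applies to \(\cF=\cP|_W\), since \(\cP\) is \(\lambda\)-sparse. By \eqref{eq:fibsum},
\(\lambda\dim W\ge F_{\cP^2}(W)\ge2H(\cF)-E(\cF)\ge\frac32F_\cP(W)\).
\end{proof}

Let \(C_0\) be the constant of Proposition~\ref{prop:double} for \(R=0\). Put \(\kappa=25C_0\), and decrease \(\lambda_0\) so that \(\kappa\sqrt{\lambda_0}\le1/3\).

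\subsection{Dyadic scales}

To a family \(\cP\) we attach the sequences
\[
h_j=2^{-j}H(\cP^{2^j}),\qquad
\nu_j=2^{-j-1}E(\cP^{2^j})=h_j-h_{j+1},\qquad
\gamma_j=2^{-j}g(\cP^{2^j}).
\]
Since the defect never exceeds the entropy, \(2\nu_j\le h_j\).

\begin{lemma}[Control of lower scales]\label{lem:dyadic}
Suppose that \(0<2H(\cP)\le TE(\cP)\) and that \(\cP^{2^K}\) is \(\mu\)-sparse, with \(\mu\le\lambda_0\). Set \(\delta_j=\sqrt{\mu(2/3)^{K-j}}\). Then, for \(0\le i\le j\le K\) and \(R\ge0\),
\begin{gather}
\nu_{j+1}\ge(1-C_R\delta_j)\nu_j+R\gamma_j,\label{eq:step}\\
\nu_j\ge(1-\kappa\delta_j)\nu_i,\qquad h_j\le(T-j+\kappa\delta_j)\nu_0.\label{eq:chain}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:root}, \(\cP^{2^j}\) is \(\delta_j^2\)-sparse, so \eqref{eq:step} is Proposition~\ref{prop:double}. Summing a geometric series gives \(\sum_{i<j}\delta_i\le5\delta_j\). Iterating \eqref{eq:step} with \(R=0\) therefore gives \(\nu_j\ge(1-5C_0\delta_j)\nu_i\). Finally,
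\[
h_j=h_0-\sum_{i<j}\nu_i\le T\nu_0-\sum_{i<j}(1-5C_0\delta_i)\nu_0\le(T-j+25C_0\delta_j)\nu_0.\qedhere
\]
\end{proof}

\section{Hereditary families and the sharp order}\label{sec:hered}

Let \(T\ge2\). Call a family \(\cP\) on a nonzero binary space \(V\) \emph{\(T\)-hereditary} if
\[
0<2H(q_W\cP)\le TE(q_W\cP)\qquad\text{for every proper subspace }W.
\]
Let \(\Lambda(T)\) be the infimum of \(H(\cP)/\dim V\) over all such families in all dimensions. A uniform bit shows that \(\Lambda(T)\le1\). For a finitely generated abelian group \(U\), write \(\rk U=\dim_{\F_2}(U/2U)\). This is the dimension of a binary space and the rank of a lattice.

\begin{lemma}[Hereditary fiber]\label{lem:hered}
Let \(\cP\) be a family on any abelian group with \(0<2H(\cP)\le TE(\cP)\). Then some finitely generated subgroup \(U\) satisfies
\[
F_\cP(U)>0,\qquad F_\cP(U)\ge\Lambda(T)\rk U.
\]
In particular, if the group is a binary space and \(\cP\) is \(\lambda\)-sparse, then \(\lambda\ge\Lambda(T)\).
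\end{lemma}

\begin{proof}
The function \(F_\cP\) takes finitely many values. Among the subgroups with \(0<2H(\cP|_U)\le TE(\cP|_U)\), which include the whole group, choose one that minimizes \(F_\cP(U)\). Replace \(U\) by the subgroup generated by the differences \(x-x'\in U\) with \(x,x'\) in the support of one component of positive weight. This does not change the fibers. Put \(\cF=\cP|_U\).

A proper subgroup \(W<U\) omits one of these differences, so \(H(q_W\cF)=F_\cP(U)-F_\cP(W)>0\). By minimality, \(TE(\cP|_W)\le2H(\cP|_W)\). Hence \eqref{eq:fib} gives
\[
TE(q_W\cF)\ge TE(\cF)-TE(\cP|_W)\ge2H(q_W\cF).
\]
If \(\rk U>0\), the image of \(\cF\) in \(U/2U\) is therefore \(T\)-hereditary, and \(H(\cF)\ge H(q_{2U}\cF)\ge\Lambda(T)\rk U\). If \(\rk U=0\), this bound is trivial.
\end{proof}

For a \(T\)-hereditary family \(\cP\) on \(V\), define the least slope at scale \(k\) by
\[
\mu_k=\min_{W\ne V}\frac{H(q_W\cP^{2^k})}{\dim(V/W)}>0,
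\]
and let \(G_k\) attain the minimum. Comparison with the subspaces containing \(G_k\) shows that \(q_{G_k}\cP^{2^k}\) is \(\mu_k\)-sparse. Also \(\mu_{k+1}\le2\mu_k\).

\begin{proposition}[Slope iteration]\label{prop:slope}
Let \(\cP\) be \(T\)-hereditary with \(H(\cP)\le cT2^{-T}\dim V\). There is a least \(k_*\ge0\) with \(\mu_{k_*}>\lambda_0\). Every \(k<k_*\) satisfies \(k\le T-1\) and
\begin{equation}\label{eq:slope}
\mu_k\le c\,\e^{10\kappa\sqrt{\mu_k}}\,(T-k)2^{-(T-k)}\le c\,\e^4(T-k)2^{-(T-k)}.
\end{equation}
If \(k_*\ge1\), then \(\mu_{k_*-1}>\lambda_0/2\).
\end{proposition}

\begin{proof}
Suppose \(\mu_k\le\lambda_0\). Since \(\cP\) is hereditary, Lemma~\ref{lem:dyadic} applies to \(q_{G_k}\cP\) with \(K=k\). For that family,
\[
\frac12\ge\frac{\nu_k}{h_k}\ge\frac{1-\kappa\sqrt{\mu_k}}{T-k+\kappa\sqrt{\mu_k}},
\]
where the denominator is positive because \(h_k>0\). Thus \(T-k\ge2-3\kappa\sqrt{\mu_k}\ge1\), which also shows that \(k_*\) exists. Using \(G_k\) in the definition of \(\mu_{k+1}\), we get
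\[
\mu_{k+1}\le2\mu_k\Bigl(1-\frac{\nu_k}{h_k}\Bigr)\le2\mu_k\,\frac{T-k-1+2\kappa\sqrt{\mu_k}}{T-k}.
\]
If \(k+1<k_*\), then \(T-k-1\ge1\), and so
\begin{equation}\label{eq:ratio}
\frac{\mu_{k+1}}{T-k-1}\le2\,\e^{2\kappa\sqrt{\mu_k}}\,\frac{\mu_k}{T-k}.
\end{equation}
In the same range, Lemma~\ref{lem:root} shows that \(q_{G_{k+1}}\cP^{2^k}\) is \(\frac23\mu_{k+1}\)-sparse, whence \(\mu_k\le\frac23\mu_{k+1}\). It follows that \(\sum_{i<k}\sqrt{\mu_i}\le5\sqrt{\mu_k}\) for \(k<k_*\). Multiplying the inequalities \eqref{eq:ratio} and using \(\mu_0\le cT2^{-T}\) proves \eqref{eq:slope}. The last assertion follows from \(\mu_{k+1}\le2\mu_k\).
\end{proof}

\begin{corollary}[Sharp order]\label{cor:order}
With \(c_*=\lambda_0/(2\e^4)\), we have \(\Lambda(T)\ge c_*T2^{-T}\) for all \(T\ge2\). Consequently every \(\lambda\)-sparse family with positive defect satisfies
\begin{equation}\label{eq:order}
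\lambda\ge\Lambda(t)\ge c_*t2^{-t},\qquad t=2H(\cP)/E(\cP).
\end{equation}
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:slope} and the bound \(x2^{-x}\le1\). If \(k_*=0\), then \(c\ge\mu_0>\lambda_0\). Otherwise \(\lambda_0/2<\mu_{k_*-1}\le c\,\e^4\). The consequence follows from Lemma~\ref{lem:hered}.
\end{proof}

\section{Poissonian sequences and a logarithmic Sobolev estimate}\label{sec:poisson}

\subsection{The entropy profile}

We now consider sequences of families on varying binary spaces. The sequence parameter is suppressed, and \(o(\cdot)\) refers to it. Call such a sequence \(\cY\) \emph{Poissonian} if \(\nu=E(\cY)/2\) is positive and, for each fixed \(i\ge0\),
\[
E(\cY^{2^i})=(2^{i+1}+o(1))\nu,\qquad g(\cY^{2^i})=o(\nu).
\]
The model is a product of bits whose success probability tends to zero; there \(\nu\) is asymptotically the expected number of ones. By monotonicity of \(s\), all fixed positive integers \(a,b,a',b'\) satisfy
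\begin{equation}\label{eq:small}
s(\cY^a,\cY^b,\cY^{a'},\cY^{b'})=o(\nu).
\end{equation}

\begin{lemma}[Poisson profile]\label{lem:profile}
If \(\cY\) is Poissonian and \(a,b\) are fixed positive integers, then \(J(\cY^a)=o(\nu)\) and
\[
\frac{s(\cY^a,\cY^b)}{\nu}\longrightarrow f(a,b):=(a+b)\log(a+b)-a\log a-b\log b.
\]
\end{lemma}

\begin{proof}
By concavity, \((H(\cY)-H(\cY^a)/a)/\nu\) is nondecreasing in \(a\). It vanishes at \(a=1\) and tends to \(i\) at \(a=2^i\). So every subsequence has a further subsequence along which it converges for all \(a\), say to \(\phi(a)\). It suffices to show that \(\phi=\log\). Along this subsequence \(s(\cY^a,\cY^b)/\nu\) tends to
\[
\tilde f(a,b)=(a+b)\phi(a+b)-a\phi(a)-b\phi(b).
\]
By \eqref{eq:four} and \eqref{eq:small}, \(\tilde f(a+a',b+b')\ge\tilde f(a,b)+\tilde f(a',b')\).

A superadditive sequence \(\psi\) with \(\psi(2^i)=2^i\psi(1)\) for all \(i\) is linear. Indeed, \(\psi(k)\ge k\psi(1)\) for every \(k\), and \(\psi(k)+\psi(2^i-k)\le2^i\psi(1)\) when \(2^i>k\). Applied to \(\tilde f(k,k)\), this gives \(\tilde f(a,a)=2a\), that is, \(\phi(2a)=\phi(a)+1\). Hence \(\tilde f(2a,2b)=2\tilde f(a,b)\). Applied to \(\tilde f(ka,kb)\), it now gives \(\tilde f(ka,kb)=k\tilde f(a,b)\). Therefore
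\[
ka\bigl(\phi(ka)-\phi(k)\bigr)=\sum_{i=1}^{a-1}\tilde f(ki,k)=k\sum_{i=1}^{a-1}\tilde f(i,1)=ka\,\phi(a).
\]
We finish as in the classical characterizations of entropy. By monotonicity, \(k\phi(a)=\phi(a^k)\) is within one of \(k\log a\) for every \(k\), so \(\phi(a)=\log a\). The assertion about \(J\) follows from \eqref{eq:J}, \eqref{eq:small}, and \(f(a,a)=2a\).
\end{proof}

Since \(\partial_bf(a,b)=\log(1+a/b)\) and \(f(1,b)=\int_b^{b+1}\log(\e x)\,dx\), we have
\begin{equation}\label{eq:f}
f(a,d+1)-f(a,d)\le\log(1+a/d),\qquad f(1,b)\ge\log(\e b).
\end{equation}

\subsection{Threefold interaction}

The next inequalities need no sparsity. The second splits a perturbation between two summands, as in the data processing proof of Stam's Fisher information inequality \cite{Zamir}.

\begin{lemma}\label{lem:three}
For samples from arbitrary families,
\begin{align}
s(Z,A,B)&\ge s(A,B)-\bigl[H(Z+A)-H(Z)\bigr],\label{eq:start}\\
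s(Z,A+N_1+N_2,B)-s(Z,A,B)&\ge s(Z,N_1,B)-s(Z,N_1,N_2)\label{eq:stam}\\
&\qquad-s(A,N_1+N_2)+s(A,N_2).\notag
\end{align}
Moreover, with \(\cQ=\Post(A,B)\) and \(\cQ'=\Post(A',B')\),
\begin{equation}\label{eq:super}
s(Z,A+A',B+B')\ge s(Z,\cQ*\cQ')\ge s(Z,A,B)+s(Z,A',B')-s(A,B,A',B').
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:start}, note that
\[
s(A,B)-s(Z,A,B)=I(A;Z+A\mid A+B)=H(Z+A\mid A+B)-H(Z).
\]

For \eqref{eq:stam}, put \(N=N_1+N_2\) and \(\Omega=(Z+B,Z+A+N)\). The left side equals
\[
H(Z\mid\Omega)-H(Z\mid\Omega,N)=H(N\mid\Omega)-H(N\mid\Omega,Z)=H(N\mid\Omega)-s(A,N).
\]
The triple \(\Omega'=(Z+B,Z+N_1,A+N_2)\) determines \(\Omega\), so
\[
H(N\mid\Omega)\ge H(N\mid\Omega')=H(N_1,N_2\mid\Omega')-H(N_1\mid N,\Omega').
\]
Since \((Z,B,N_1)\) is independent of \((A,N_2)\), the first term on the right is \(s(Z,N_1,B)+s(A,N_2)\). The subtracted term is at most \(H(N_1\mid N_1+N_2,N_1+Z)=s(Z,N_1,N_2)\).

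The left side of \eqref{eq:super} is \(H(Z\mid Z+A+A',A+A'+B+B')\). Conditioning further on \(A+B\) gives the middle term. By \eqref{eq:KV}, the middle term is at least \(s(Z,\cQ)+s(Z,\cQ')-s(\cQ,\cQ')\). Now apply \eqref{eq:post}.
\end{proof}

\subsection{Entropy production and density}

For small \(p\), a product of Bernoulli(\(p\)) bits has entropy about \(p\log(1/p)\) per coordinate. Under infinitesimal noise it gains about \(\log(1/p)\) bits per flipped coordinate. The next proposition shows that no asymptotically sparser family can gain so little. It plays the role of the logarithmic Sobolev inequality on the cube.

\begin{proposition}[Logarithmic Sobolev estimate]\label{prop:LS}
For every \(\zeta>0\) there is \(p_0\in(0,1)\) with the following property. Fix \(0<p\le p_0\) and \(\mu>0\). Let \(\cY\) be Poissonian, and let \(\cZ\) be a sequence of \(\mu\)-sparse families on the same spaces such that
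\[
H(\cZ*\cY)-H(\cZ)\le\bigl(\log(1/p)+o(1)\bigr)\nu.
\]
Then \(\mu\ge2^{-\zeta}p\log(1/p)\).
\end{proposition}

\begin{proof}
As \(0\le s(\cZ,\cY^a,\cY^b)\le s(\cY^a,\cY^b)\), we may pass to a subsequence along which
\[
\Psi(a,b)=\lim s(\cZ,\cY^a,\cY^b)/\nu
\]
exists for all positive integers \(a,b\). We first claim that
\begin{equation}\label{eq:upper}
\Psi(a,b)\le\mu(a+b).
\end{equation}
Let \(k=a+b\) and \(\cQ=\Post(\cY^k,\cY^k)=(Q_u)\). For each pair \((u,v)\), apply \eqref{eq:fib} to \(\cZ\), \(Q_u*Q_v\), and the subspace from Lemma~\ref{lem:post}. By sparsity of \(\cZ\) and Lemma~\ref{lem:profile},
\[
s(\cZ,\cQ*\cQ)\le\mu\bigl(2E(\cY^k)+36J(\cY^k)\bigr)+36J(\cY^k)=(4\mu k+o(1))\nu.
\]
The second inequality in \eqref{eq:super}, with \eqref{eq:small}, now gives \(\Psi(k,k)\le2\mu k\). Comparing the two ends of \eqref{eq:super} gives \(\Psi(k,k)\ge\Psi(a,b)+\Psi(b,a)=2\Psi(a,b)\). This proves \eqref{eq:upper}.

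Next fix an integer \(M\ge2\), and let \(b=\lceil M/p\rceil\). By \eqref{eq:start} and \eqref{eq:f},
\[
\Psi(1,b)\ge\log(\e b)-\log(1/p)\ge\log(\e M).
\]
Given \(a\ge1\), put \(d=\lceil a/M\rceil\). Apply \eqref{eq:stam} with \(Z,A,B,N_1,N_2\) sampled from \(\cZ,\cY^a,\cY^b,\cY,\cY^d\). Using \eqref{eq:upper} and \eqref{eq:f}, we obtain
\begin{equation}\label{eq:incr}
\begin{aligned}
\Psi(a+d+1,b)-\Psi(a,b)&\ge\Psi(1,b)-\Psi(1,d)-\log(1+a/d)\\
&\ge\log\frac{\e M}{M+1}-\mu(d+1).
\end{aligned}
\end{equation}

Define \(a_0=1\) and \(a_{i+1}=a_i+\lceil a_i/M\rceil+1\). Then \(a_{i+1}+2M\le(1+1/M)(a_i+2M)\), so \(a_i\le3M\e^{i/M}\). Assume \(p<1/(3M)\), and take \(n=\lfloor M\ln(1/(3Mp))\rfloor\), so that \(a_n\le1/p\). Summing \eqref{eq:incr} over \(a=a_0,\dots,a_{n-1}\) gives
\[
n\log\frac{\e M}{M+1}\le\Psi(a_n,b)+\mu a_n\le\mu(2a_n+b)\le\frac{\mu(M+3)}p.
\]
Hence
\[
\frac{\mu}{p\log(1/p)}\ge\frac{\lfloor M\ln(1/(3Mp))\rfloor}{(M+3)\ln(1/p)}\,\ln\frac{\e M}{M+1}.
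\]
The right side exceeds \(2^{-\zeta}\) if we first choose \(M\) large and then \(p_0\) small.
\end{proof}

\section{The sharp constant}\label{sec:constant}

\begin{proposition}[The stopping scale]\label{prop:stop}
Let \(0<c<\e\). For each sufficiently large real \(r\), there are only finitely many integers \(K\ge0\) for which some family satisfies
\[
0<2H(\cP)\le(K+r)E(\cP),\qquad \cP^{2^K}\text{ is }cr2^{-r}\text{-sparse}.
\]
\end{proposition}

\begin{proof}
Choose \(\zeta>0\) with \(c<2^{-2\zeta}\e\). Choose \(M=2^\ell\ge2\) with \(\log\frac M{M-1}\le\zeta/2\), and put \(R=8M/\zeta\). Fix \(r\) large in terms of these constants, and set \(\mu=cr2^{-r}\). In particular, we assume
\[
\mu\le\lambda_0,\qquad 15C_R\sqrt\mu\le1,\qquad\kappa\sqrt\mu\le\zeta/4.
\]
Suppose that such families exist along a sequence \(K\to\infty\). We use Lemma~\ref{lem:dyadic} with \(T=K+r\).

\smallskip
\emph{Step 1: the total error is bounded.} Apply \eqref{eq:order} to \(\cP^{2^K}\). The ratio \(t=h_K/\nu_K\ge2\) satisfies \(c_*t2^{-t}\le cr2^{-r}\), so \(t\ge(r+1)/2\) for large \(r\). By \eqref{eq:chain}, \(h_K\le(r+1)\nu_0\). Thus \(\nu_K\le2\nu_0\), and \eqref{eq:chain} gives
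\[
\tfrac23\nu_0\le\nu_j\le3\nu_0\qquad(0\le j\le K).
\]
Put \(\Delta_j=\nu_{j+1}-(1-C_R\delta_j)\nu_j\). By \eqref{eq:step},
\begin{equation}\label{eq:total}
\Delta_j\ge R\gamma_j\ge0,\qquad
\sum_{j<K}\Delta_j\le\nu_K-\nu_0+15C_R\sqrt\mu\,\nu_0\le2\nu_0.
\end{equation}

\smallskip
\emph{Step 2: some early scale is Poissonian.} By pigeonholing, there is a run of \(\lfloor\sqrt K\rfloor\) consecutive integers in \([0,K/2]\) on which the \(\Delta_j\) sum to \(O(\nu_0/\sqrt K)\). Let \(j_0\) be its first element. On this run \(\delta_j=o(1)\) uniformly. So for each fixed \(i\) we have \(\nu_{j_0+i}=(1+o(1))\nu_{j_0}\) and \(\gamma_{j_0+i}=o(\nu_{j_0})\). This says that \(\cY=\cP^{2^{j_0}}\) is Poissonian, with \(\nu=2^{j_0}\nu_{j_0}\). By \eqref{eq:chain},
\begin{equation}\label{eq:nu}
2^{j_0}\nu_0\le(1+o(1))\nu.
\end{equation}

\smallskip
\emph{Step 3: entropy production at the last scale.} Let \(n=K-j_0-\ell\) and \(\cZ=\cP^{2^K}=\cY^{M2^n}\). Define
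\[
\sigma_i=2^{-i}s\bigl(\cY^{2^i},\cY^{(M-1)2^i}\bigr).
\]
By \eqref{eq:four} and monotonicity of the fourfold interaction,
\[
\sigma_{i+1}\ge\sigma_i-2^{-i-1}g(\cY^{M2^i})=\sigma_i-\tfrac M2\,2^{j_0}\gamma_{j_0+\ell+i}.
\]
By \eqref{eq:total}, the subtracted terms for \(0\le i<n\) sum to at most \(2^{j_0}\nu_0\zeta/8\). Lemma~\ref{lem:profile}, \eqref{eq:f}, and \eqref{eq:nu} therefore give
\[
\sigma_n\ge\bigl(\log(\e(M-1))-\zeta/4-o(1)\bigr)\nu.
\]
By concavity of \(k\mapsto H(\cY^k)\),
\[
H(\cZ*\cY)-H(\cZ)\le2^{-n}\Bigl(H(\cY^{M2^n})-H(\cY^{(M-1)2^n})\Bigr)=2^{j_0}h_{K-\ell}-\sigma_n.
\]
Equations \eqref{eq:chain} and \eqref{eq:nu} bound \(2^{j_0}h_{K-\ell}\) by \((r+\log M+\zeta/4+o(1))\nu\). Hence
\[
H(\cZ*\cY)-H(\cZ)\le(r-\log\e+\zeta+o(1))\nu.
\]
For large \(r\), Proposition~\ref{prop:LS} applies with \(p=\e2^{-r-\zeta}\) and yields
\[
cr2^{-r}\ge2^{-2\zeta}\e\,(r-\log\e+\zeta)\,2^{-r}.
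\]
Since \(c<2^{-2\zeta}\e\), this is false for large \(r\).
\end{proof}

The matching example is the biased bit used in \cite[Proposition 9.3]{Park}.

\begin{lemma}[A biased bit]\label{lem:bit}
For all large \(T\) there is a \(\{0,1\}\)-valued variable \(X\) with \(H(X)=(\e+o(1))T2^{-T}\) and \(2H(X)<TE(X)\), whether addition is taken in \(\F_2\) or in \(\mathbb Q\).
\end{lemma}

\begin{proof}
A Bernoulli(\(p\)) variable has entropy \(p\log(\e/p)+O(p^2)\). Its defect is \(2p(1-p)\) over \(\mathbb Q\). Over \(\F_2\), the sum of two copies is Bernoulli(\(2p(1-p)\)), and the defect is \(2p+O(p^2\log(1/p))\). In both cases
\begin{equation}\label{eq:bit}
2H(X)/E(X)=\log(\e/p)+O(p\log^2(1/p)).
\end{equation}
Take \(p=(1+1/T)\,\e2^{-T}\).
\end{proof}

\begin{theorem}[Asymptotic least slope]\label{thm:Lambda}
As \(T\to\infty\), \(\Lambda(T)=(\e+o(1))T2^{-T}\).
\end{theorem}

\begin{proof}
The bit in Lemma~\ref{lem:bit} is \(T\)-hereditary, which gives the upper bound. If the lower bound fails, there are \(0<c<\e\), a sequence \(T\to\infty\), and \(T\)-hereditary families with \(H(\cP)\le cT2^{-T}\dim V\). Fix \(c<c'<c''<\e\) and a large integer \(\tau\), and let \(K=\lfloor T\rfloor-\tau\).

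We use Proposition~\ref{prop:slope}. For large \(T\) we have \(\mu_0\le\lambda_0\), so \(k_*\ge1\). If \(k_*\le K\), then \(\lambda_0/2<\mu_{k_*-1}\le\e^5\tau2^{-\tau}\), which is false for large \(\tau\). Thus \(K<k_*\), and \eqref{eq:slope} gives \(\mu_K\le\e^5\tau2^{-\tau}\). Inserting this into the exponential factor in \eqref{eq:slope} shows that, for large \(\tau\),
\[
\mu_K\le c'(T-K)2^{-(T-K)}.
\]
Pass to a subsequence along which \(T-K\) tends to some \(r_\infty\in[\tau,\tau+1]\). Choose \(r>r_\infty\) with \(c'r_\infty2^{-r_\infty}<c''r2^{-r}\). Eventually \(T\le K+r\) and \(\mu_K\le c''r2^{-r}\). The families \(q_{G_K}\cP\) then contradict Proposition~\ref{prop:stop} for \(c''\), provided \(\tau\) was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Let \(Z\) be \(\lambda\)-sparse with \(E(Z)>0\), and put \(t=2H(Z)/E(Z)\). By \eqref{eq:order}, \(t\ge\log(1/\lambda)-O(1)\) and \(\lambda\ge\Lambda(t)\). Theorem~\ref{thm:Lambda} then gives
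\[
t\ge\log(1/\lambda)+\log t+\log\e-o(1)\ge\log(1/\lambda)+\log\log(1/\lambda)+\log\e-o(1).
\]
A bit of entropy \(\lambda\) is \(\lambda\)-sparse, and its smaller atom has mass \((1+o(1))\lambda/\log(1/\lambda)\). By \eqref{eq:bit}, it attains this bound up to \(o(1)\).
\end{proof}

\section{Quotient consequences and their optimality}

\subsection{The one-input theorem}

\begin{lemma}[Variational quotient]\label{lem:var}
Let \(X\) be a law on an abelian group \(\Gamma\), and let \(T\ge2\). There is a finitely generated subgroup \(G\) with
\[
\rk G\le H(X)/\Lambda(T),\qquad TE(q_GX)\le2H(q_GX).
\]
If \(\Gamma=\F_2^m\), we may also require that \(q_GX\) be \(\lambda\)-sparse for some \(\lambda<\Lambda(T)\). If \(\Gamma=\mathbb Z^m\), we may take \(G\) to be the intersection of \(\mathbb Z^m\) with a rational subspace.
\end{lemma}

\begin{proof}
Minimize \(H(q_GX)+\Lambda(T)\rk G\) over finitely generated subgroups, and among the minimizers choose one with least \(H(q_GX)\). This is possible because \(H(q_GX)\) takes finitely many values. Comparison with the zero subgroup bounds \(\rk G\).

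If \(U\le\Gamma/G\) is finitely generated with preimage \(G'\), the exact sequence \(G/2G\to G'/2G'\to U/2U\to0\) gives \(\rk G'\le\rk G+\rk U\). By the choice of \(G\), either \(F_{q_GX}(U)=0\) or \(F_{q_GX}(U)<\Lambda(T)\rk U\). Lemma~\ref{lem:hered} now gives the bound on the defect. The assertion for \(\F_2^m\) follows because there are finitely many subspaces. In \(\mathbb Z^m\), replacing \(G\) by \(\mathbb Z^m\cap\mathbb QG\) preserves its rank and does not increase the quotient entropy, so it gives another admissible minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(T=2+2/\varepsilon\) and \(C(\varepsilon)=1/\Lambda(T)\). Corollary~\ref{cor:order} gives \(C(\varepsilon)\le\frac2{c_*}\frac\varepsilon{1+\varepsilon}4^{1/\varepsilon}\), and Theorem~\ref{thm:Lambda} gives \eqref{eq:C}. Apply Lemma~\ref{lem:var}; over \(\mathbb Q\), first clear denominators and afterwards take the rational span of \(G\). The inequality \(TE(q_GX)\le2H(q_GX)\) is the first half of \eqref{eq:main}. The second half is data processing, since \(D(X)=I(X';X+X')\).

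For optimality, take the bit from Lemma~\ref{lem:bit}. It has \(H(X)>(1+\varepsilon)D(X)\), so \(G=0\) is not allowed. Every valid coefficient is therefore at least \(1/H(X)=(2/\e+o(1))\varepsilon4^{1/\varepsilon}\).
\end{proof}

\subsection{Two-input almost-additivity}

\begin{corollary}\label{cor:two}
As \(\alpha\downarrow0\), any independent \(X,Y\) on \(\F_2^m\) admit a subspace \(G\) with
\[
\dim G\le\Bigl(\frac1{2\e}+o(1)\Bigr)\alpha\,2^{1/\alpha}\bigl(H(X)+H(Y)\bigr)
\]
and
\[
H(q_GX+q_GY)\ge(1-\alpha)\bigl(H(q_GX)+H(q_GY)\bigr).
\]
The term \(o(1)\) depends only on \(\alpha\). The constant \(1/(2\e)\) is optimal, even for the weaker conclusion \eqref{eq:CZ}.
\end{corollary}

\begin{proof}
Put \(T=1/\alpha-2+2\alpha\) and \(\theta=2/T\). Apply Lemma~\ref{lem:var} to the sum of two independent copies of \(X+Y\). This sum has entropy at most \(2(H(X)+H(Y))\), so Theorem~\ref{thm:Lambda} gives the dimension bound.

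Replace \(X,Y\) by their images modulo \(G\). Let \(P\) be the law of \(X+Y\), and write \(\sigma=s(X,Y)\) and \(h=H(X)+H(Y)\). For some \(\lambda<\Lambda(T)\), the law \(P^2\) is \(\lambda\)-sparse, and hence so are \(P\) and \(\Post(X,Y)\). Put \(g_0=E(\Post(X,Y))\). Lemma~\ref{lem:hered} gives \(g_0\le\theta\sigma\). By \eqref{eq:post} and monotonicity, \(g_0\le g(P)\), and by \eqref{eq:four}, \(E(P)\ge2\sigma-g_0\).

Let \(\beta=C_{1/2}\sqrt\lambda\), which is \(O(\sqrt{T2^{-T}})\). For small \(\alpha\), Proposition~\ref{prop:double} gives
\[
E(P^2)\ge2(1-\beta)(2\sigma-g_0)+2g_0\ge4(1-\beta)\sigma.
\]
On the other hand,
\[
E(P^2)\le\theta H(P^2)=\theta\bigl(2h-2\sigma-E(P)\bigr)\le\theta\bigl(2h-(4-\theta)\sigma\bigr).
\]
Together these give \(h\ge(T+2-1/T-T\beta)\sigma\), which is at least \(\sigma/\alpha\) for small \(\alpha\).

For optimality, let \(X,Y\) be copies of the bit in Lemma~\ref{lem:bit} with parameter \(1/\alpha\). Then \(G=0\) fails, and the coefficient must be at least \(1/(2H(X))\).
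\end{proof}

\subsection{Concentration of moderate-doubling sets}

The deduction in \cite[Corollary 9.4]{Park} now gives the following statement over both fields.

\begin{corollary}\label{cor:sets}
Let \(0<\alpha<\eta\le1\), and let \(A\) be a finite nonempty subset of \(\F_2^m\) or \(\mathbb Q^m\) with \(|A+A|\le|A|^{2-\eta}\). Then some affine subspace of dimension at most \(\log|A|/\Lambda(2/\alpha)\) contains at least \(|A|^{(\eta-\alpha)/(1-\alpha)}\) points of \(A\). Here \(1/\Lambda(2/\alpha)=(1+o(1))\alpha4^{1/\alpha}/(2\e)\) as \(\alpha\downarrow0\).
\end{corollary}

\begin{proof}
A uniform element \(X\) of \(A\) has \(D(X)\le(1-\eta)\log|A|\). Take \(G\) from the proof of Theorem~\ref{thm:main} with \(\varepsilon=\alpha/(1-\alpha)\), so that \(T=2/\alpha\). Then
\[
\Ex\log|A\cap(X+G)|=H(X)-H(q_GX)\ge\Bigl(1-\frac{1-\eta}{1-\alpha}\Bigr)\log|A|.
\]
Some coset attains at least the average.
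\end{proof}

\section{Further questions}

Theorem~\ref{thm:Lambda} says that a biased bit is asymptotically extremal. We do not know whether it is exactly extremal, that is, whether the infimum defining \(\Lambda(T)\) is attained in dimension one for every \(T\). This would be an analogue, for sparse vectors, of Mrs.\ Gerber's lemma \cite{WZ}. Our argument does not decide the question even for large \(T\), because Proposition~\ref{prop:double} has an error term and Section~\ref{sec:poisson} passes to a limit. We have also not extracted a rate of convergence in \eqref{eq:C}.

Lemma~\ref{lem:var} holds in every abelian group, but \(\rk\) vanishes on groups of odd order, so the lemma says nothing over \(\F_p\) for odd \(p\). The biased bit gives the same lower bound there. A matching upper bound by this method would require substitutes for Lemma~\ref{lem:post} and the other identities that rely on characteristic two.

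\end{document}
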